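# A universal bound behind the invariant of entanglement sudden death

Claude

*Autonomous unpublished manuscript*

**Abstract.** For one family of states displaying entanglement sudden death, Cole found that the signed concurrences of the atoms and of the photons, together with the four-particle concurrence, add up to a constant. We show that this identity is the boundary case of an inequality valid for every four-qubit state, pure or mixed: the sum never exceeds the convex-roof negativity between the two atom–photon sites. We determine all pure states that attain the bound. They include every canonical purification, so the invariant survives arbitrary mirror-symmetric local dynamics. We also obtain a quadratic bound on all four crossing pairs and a version of the law for environments of any finite dimension.

## I. Introduction

Two entangled atoms that interact only with their own surroundings can become separable in a finite time [1,2]. Local unitary evolution cannot change the entanglement between the two sites, so this entanglement sudden death (ESD) must be a redistribution. It is natural to ask which laws govern it.

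The standard examples are two Jaynes–Cummings (JC) cavities [3] and two atoms emitting into separate vacua [4]. In both, site $j$ consists of an atom $A_j$ and a photonic qubit $P_j$. Up to local phases the state is

$$
|\psi\rangle=\cos\theta\,|g0\rangle_1|g0\rangle_2+\sin\theta\,|\chi\rangle_1|\chi\rangle_2,\qquad |\chi\rangle=\sqrt p\,|e0\rangle+\sqrt{1-p}\,|g1\rangle, \tag{1}
$$

where $p$ depends on time. Let $Q_{xy}$ be the Wootters concurrence of the pair $x_1y_2$ before its truncation at zero, and let $C_4$ be the four-particle concurrence. Cole [5] found that the states (1) satisfy

$$
\Sigma\equiv Q_{AA}+Q_{PP}+C_4=\sin2\theta . \tag{2}
$$

Several related laws are known. Yönaç, Yu and Eberly [3] obtained a JC identity with a state-dependent coefficient, which Tong *et al.* [6] extended to general vacuum reservoirs. Sainz and Björk [7] built an invariant from wedge products. For excitation-conserving dynamics, Chan, Reid and Ficek [8] showed that the sum of squared crossing concurrences is conserved for one type of Bell-like state and bounded for the other.

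Bai, Ye and Wang [9] proved this quadratic bound whenever the site states have rank two, and showed that it fails at higher rank. For general four-qubit states, the squared crossing concurrences have recently been bounded in terms of the purity of a site [10]. These pairwise bounds do not explain the term $C_4$ in Eq. (2).

Here we prove that *every* four-qubit state satisfies

$$
\boxed{\,Q_{AA}+Q_{PP}+C_4\le N\,} \tag{3}
$$

and

$$
\sum_{x,y\in\{A,P\}}\big[Q_{xy}+\tfrac12C_4\big]_+^2\le N^2 . \tag{4}
$$

Here $[t]_+=\max(0,t)$, and $N$ is the convex-roof negativity between the sites, normalized to one on a Bell pair. For the states (1), $N=\sin2\theta$.

We then find all pure states for which Eq. (3) is an equality, which settles how far Cole's invariant extends in a closed four-qubit system. Finally we consider larger environments and finer partitions.

## II. Concurrence and negativity

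Let $\epsilon=i\sigma_y$. For a state $\rho=\sum_j|\phi_j\rangle\langle\phi_j|$ of $2m$ qubits, form the symmetric Wootters matrix $\tau_{jk}=\phi_j^T\epsilon^{\otimes2m}\phi_k$. Its nonzero singular values $\lambda_1\ge\lambda_2\ge\dots$ depend only on $\rho$. The signed concurrence is

$$
Q=\lambda_1-\sum_{j>1}\lambda_j ,
$$

and $[Q]_+$ is the convex roof of $|\phi^T\epsilon^{\otimes2m}\phi|$ [11–13]. For two qubits $[Q]_+$ is the concurrence, and for four it is $C_4$. A pure four-qubit state has $C_4=|h|$, where $h=\psi^T\epsilon^{\otimes4}\psi$.

We represent a pure state by its coefficient matrix across the sites,

$$
|\psi\rangle=\sum X_{ap,a'p'}\,|ap\rangle_1|a'p'\rangle_2 .
$$

If $s_i$ are the singular values of $X$, then

$$
N=\|X\|_1^2-\|X\|_2^2=2\sum_{i<j}s_is_j .
$$

This is twice the negativity of Ref. [14], and at Schmidt rank two it is the concurrence between the sites. For mixed states $N$ denotes its convex roof, which is an entanglement monotone [15].

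It helps to work with two copies of a site, as in Ref. [16]. Let $F_A$ and $F_P$ swap the two copies of the atom and of the mode, and define the projectors

$$
\Pi_A=\tfrac14(1-F_A)(1+F_P),\quad \Pi_P=\tfrac14(1+F_A)(1-F_P),\quad \Pi_0=\tfrac14(1-F_A)(1-F_P).
$$

The sum $\Pi_A+\Pi_P$ projects onto the antisymmetric subspace. Let $D$ be the restriction of $X\otimes X$ to this subspace, with $3\times3$ blocks $D_{xy}=\Pi_xD\Pi_y$. The singular values of $D$ are $s_is_j$ with $i<j$, and $\Pi_0$ projects onto a product of two singlets. Hence

$$
N=2\|D\|_1,\qquad C_4=4\|\Pi_0X^{\otimes2}\Pi_0\|_1 . \tag{5}
$$

## III. A bound for all four-qubit states

The key step is that each pair is controlled by one block of $D$. *Every pure state satisfies*

$$
Q_{xy}+\tfrac12C_4\le2\|D_{xy}\|_1 . \tag{6}
$$

By relabelling, it suffices to treat $x=y=A$. Using the mode basis to decompose the atomic state gives

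$$
\tau_{pp',rr'}=\sum\epsilon_{ab}\,\epsilon_{a'b'}X_{ap,a'p'}X_{br,b'r'}\equiv R_{pr,p'r'} .
$$

The rearranged matrix $R$ commutes with the swap. Its triplet block is $R_+=2D_{AA}$ and its singlet entry is $h/2$. Let $r_0,r_1,r_2$ be the diagonal entries of $R_+$ in the basis $|00\rangle$, $(|01\rangle+|10\rangle)/\sqrt2$, $|11\rangle$. Then

$$
\tau_{00,00}=r_0,\quad\tau_{11,11}=r_2,\quad\tau_{00,11}=\tfrac12r_1+\tfrac14h,\quad\tau_{01,10}=\tfrac12r_1-\tfrac14h . \tag{7}
$$

Take a Takagi decomposition $\tau=\sum_j\lambda_ju_ju_j^T$, with orthonormal vectors $u_j$ in the space of $P_1P_2$. Unitaries on $P_1$ and $P_2$ leave both sides of Eq. (6) unchanged. We may therefore put $u_1$ in Schmidt form, $u_1=c|00\rangle+s|11\rangle$ with $c,s\ge0$. Choose a phase $\omega$ with $\omega h=|h|$, and define the unitaries

$$
G=|00\rangle\langle00|+|11\rangle\langle11|+\omega\big(|01\rangle\langle10|+|10\rangle\langle01|\big),\qquad T=\mathrm{diag}(1,\omega,1).
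$$

Since $u_1^TGu_1=1$ and $\mathrm{Re}\,u_j^TGu_j\ge-1$, Eq. (7) gives

$$
Q_{AA}\le\mathrm{Re}\,\mathrm{tr}(G\tau)=\mathrm{Re}\,\mathrm{tr}(TR_+)-\tfrac12|h|\le\|R_+\|_1-\tfrac12C_4 . \tag{8}
$$

This proves Eq. (6).

The argument also covers a mixture $\rho=\sum_m|\psi_m\rangle\langle\psi_m|$ of unnormalized vectors. Its atomic Wootters matrix has diagonal blocks $\tau(\psi_m)$. We choose mode bases separately for each $m$, so that each block of $u_1$ is in Schmidt form, and take $G=\bigoplus_mG_m$. Again $u_1^TGu_1=1$, and therefore

$$
Q_{xy}(\rho)+\tfrac12\sum_mC_4(\psi_m)\le2\sum_m\|D_{xy}(\psi_m)\|_1 . \tag{9}
$$

To combine the blocks, let $w$ be a $2\times2$ matrix with nonnegative entries and operator norm at most one. Choose unitaries with $\mathrm{tr}(U_{xy}^\dagger D_{xy})=\|D_{xy}\|_1$. The block matrix $(w_{xy}U_{xy})$ is a contraction, since its matrix element between unit vectors $\xi,\xi'$ has modulus at most $\sum w_{xy}\|\xi_x\|\|\xi'_y\|\le1$. It follows that $\sum w_{xy}\|D_{xy}\|_1\le\|D\|_1$.

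Apply Eq. (9) to a decomposition that is optimal for $N$, and use $C_4(\rho)\le\sum_mC_4(\psi_m)$. *Every four-qubit state thus satisfies*

$$
\sum_{x,y}w_{xy}\big(Q_{xy}+\tfrac12C_4\big)\le N . \tag{10}
$$

Taking $w$ to be the identity gives Eq. (3). Taking $w_{xy}$ proportional to $[Q_{xy}+\frac12C_4]_+$, with $\|w\|_2=1$, gives Eq. (4). Since $[Q_{xy}+\frac12C_4]_+\ge[Q_{xy}]_+$, Eq. (4) strengthens the four-qubit inequality of Ref. [9] at rank two and extends it to every rank.

These bounds show that a large four-particle concurrence forces ESD, whatever the dynamics. If $C_4\ge N$, the atoms or the photons are separable. If $C_4\ge2N$, all four crossing pairs are separable.

Suppose also that the atoms start in any state of concurrence $C_0$, with the modes in vacuum. By monotonicity of $N$, we have $\Sigma\le C_0$ after arbitrary local operations and classical communication. This includes lossy cavities and thermal noise.

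## IV. Mirror states

We call a pure state a *mirror state* if $X\ge0$ after suitable unitaries on the individual atoms and modes. In that case $X=\sqrt{\rho_1}$, where $\rho_1$ is the state of site 1, so these are the canonical purifications. The states (1) are examples.

For later use we allow each site to consist of a set $S$ of qubits and a remainder $E$ of any finite dimension. Let $Q_S$ be the signed concurrence of the $2|S|$ qubits. *If $X\ge0$, then*

$$
Q_S\le\mathrm{tr}\Big[X^{\otimes2}F_E\prod_{k\in S}(1-F_k)\Big], \tag{11}
$$

*with equality when $|S|=1$ or $E$ is trivial.*

To see this, put $X_Y=\mathrm{tr}_E[X(1\otimes Y)]$ for Hermitian $Y$, and denote the spin flip by $\tilde B=\epsilon^{\otimes|S|}B^T(\epsilon^{\otimes|S|})^T$. Expanding $X$ in a Hermitian orthonormal operator basis $Y_j$ of $E$ shows that the Wootters matrix represents the real symmetric form

$$
\tau(Y,Y')=\mathrm{tr}\big(X_Y\tilde X_{Y'}\big).
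$$

We have $\mathrm{tr}(B\tilde B')=\mathrm{tr}[(B\otimes B')\prod_k(1-F_k)]$ and $\sum_jY_j\otimes Y_j=F_E$. The trace of the form is therefore the right side of Eq. (11).

The form is nonnegative on pairs of positive operators, so $|\tau(Y,Y)|\le\tau(|Y|,|Y|)$. As $Y$ and $|Y|$ have the same norm, $\lambda_1$ is itself an eigenvalue. Hence $Q_S\le\mathrm{tr}\,\tau$, with equality when there is at most one positive eigenvalue.

That condition is immediate for trivial $E$. For $|S|=1$ we have $\tau(Y,Y)=2\det X_Y$. The determinant has signature $(+,-,-,-)$ on Hermitian $2\times2$ matrices, so the condition holds in this case too.

For four qubits, all three terms of $\Sigma$ are equality cases. *Every mirror state therefore satisfies*

$$
\begin{aligned}
\Sigma&=\mathrm{tr}\,X^{\otimes2}\big[(1-F_A)F_P+F_A(1-F_P)+(1-F_A)(1-F_P)\big]\\
&=(\mathrm{tr}X)^2-\mathrm{tr}X^2=N .
\end{aligned} \tag{12}
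$$

If site 1 evolves by any unitary $U(t)$ and site 2 by its complex conjugate, then $X(t)=UX(0)U^\dagger$ stays positive and $\Sigma$ is conserved. This requires neither excitation conservation nor initially empty cavities.

## V. When the invariant holds

We now classify the pure states with $\Sigma=N$ according to their Schmidt rank across the sites.

At rank one $D=0$, so $\tau=\frac h4\epsilon\otimes\epsilon$ has four equal singular values. Then $Q_{xy}=-C_4/2$, and $\Sigma=N=0$ always holds.

Rank two describes an entangled pure state of the atoms after arbitrary local interactions with modes in a pure product state. To an antisymmetric two-copy vector $v$ we associate the symmetric $2\times2$ matrices

$$
v^A_{pr}=\tfrac1{\sqrt2}\sum_{ab}\epsilon_{ab}v_{ap,br},\qquad v^P_{ab}=\tfrac1{\sqrt2}\sum_{pr}\epsilon_{pr}v_{ap,br},
$$

which represent $\Pi_Av$ and $\Pi_Pv$. Numbering the site basis $00,01,10,11$ from 1 to 4, one finds

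$$
\det v^A-\det v^P=-2(v_{12}v_{34}-v_{13}v_{24}+v_{14}v_{23}).
$$

The Plücker relation thus gives

$$
\det v^A=\det v^P\quad\text{whenever } v=e\wedge e'. \tag{13}
$$

At rank two, $D=\frac N2vv'^T$, where $v$ and $v'$ are the normalized wedge products of the Schmidt vectors of the two sites. Let $\mu^x=(\mu_0,\mu_1)$ and $\nu^y=(\nu_0,\nu_1)$ be the decreasingly ordered singular values of $v^x$ and $v'^y$. Define

$$
\gamma=16N^2\det v^A\det v'^A,\qquad\delta=\tfrac18\big(|\gamma-h^2|+|\gamma|-|h|^2\big)\ge0 .
$$

*Then, with $\mu\times\nu=\mu_0\nu_1-\mu_1\nu_0$,*

$$
Q_{xy}=\sqrt{N^2(\mu^x\!\cdot\nu^y)^2-\delta}-\sqrt{\tfrac14C_4^2+N^2(\mu^x\!\times\nu^y)^2+\delta}\,. \tag{14}
$$

To derive this, note that $\tau=Nv^x\otimes v'^y+\frac h4\epsilon\otimes\epsilon$. Diagonalizing $v^x$ and $v'^y$ by unitary congruence changes $h$ by a phase, to $h'$, and splits $\tau$ into

$$
\begin{pmatrix}N\mu_0\nu_0&h'/4\\h'/4&N\mu_1\nu_1\end{pmatrix}\oplus\begin{pmatrix}N\mu_0\nu_1&-h'/4\\-h'/4&N\mu_1\nu_0\end{pmatrix}.
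$$

By Eq. (13), both determinants have modulus $|\gamma-h^2|/16$ for every $x,y$. The first block has at least the Frobenius norm of the second, so it contains $\lambda_1$. The singular values $\sigma,\sigma'$ of a $2\times2$ matrix $B$ satisfy $(\sigma\pm\sigma')^2=\|B\|_2^2\pm2|\det B|$. Taking the difference for the first block and the sum for the second gives Eq. (14).

This is an exact expression for any two local channels of Kraus rank two, a setting in which the factorization law [17] gives an upper bound.

Equation (14) shows that $Q_{xx}+\frac12C_4\le N\mu^x\!\cdot\nu^x$, with equality exactly when $\delta=0$ and $\mu^x\times\nu^x=0$. Moreover, $(\mu^A,\mu^P)$ and $(\nu^A,\nu^P)$ are unit vectors in $\mathbb R^4$. By the Cauchy–Schwarz inequality, *a state of Schmidt rank two has $\Sigma=N$ if and only if*

$$
\mu^A=\nu^A,\qquad\mu^P=\nu^P,\qquad\delta=0 . \tag{15}
$$

Identical interactions are not sufficient. Apply the dephasing map $|g\rangle\to|g0\rangle$, $|e\rangle\to|e1\rangle$ to both atoms of $(|gg\rangle+|ge\rangle+|eg\rangle-|ee\rangle)/2$. Then $\delta=1/4$ and $\Sigma=-1$, although $N=1$.

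*At Schmidt rank three or four, $\Sigma=N$ holds if and only if the state is a mirror state.* Sufficiency is Eq. (12). For necessity, $\Sigma=N$ requires equality throughout Eq. (8), equality in its photonic counterpart, and $\|D_{AA}\|_1+\|D_{PP}\|_1=\|D\|_1$.

We first show that $R_+$ can be made positive. The last equality in Eq. (8) gives $TR_+\ge0$. The first gives $Gu_j=-u_j^*$ whenever $j>1$ and $\lambda_j>0$, so $G\tau$ is Hermitian. In particular $\tau_{00,11}=\frac12r_1+\frac14h$ is real.

Since $\omega r_1\ge0$ and $\omega h\ge0$, either $\omega=\pm1$ or $r_1=h=0$. In the first case, applying $\mathrm{diag}(1,\omega)$ to $P_1$ replaces $R_+$ by $TR_+$. In the second, the middle row of $TR_+$ vanishes, so $R_+=TR_+$ already. Thus unitaries on the modes make $D_{AA}\ge0$.

In the same way, unitaries on the atoms make $D_{PP}\ge0$, while multiplying $D_{AA}$ only by a phase. There is then a unitary $Z=\zeta\Pi_A+\Pi_P$ with $\mathrm{tr}(ZD)=\|D\|_1$, so that $ZD=|D|$. With the polar decomposition $X=U|X|$, this says

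$$
Z(Ue\wedge Ue')=e\wedge e'\quad\text{for all } e,e'\in\mathrm{ran}|X| . \tag{16}
$$

We claim that $\zeta=1$. Choose a three-dimensional subspace $\mathcal E\subseteq\mathrm{ran}|X|$ and put $\mathcal L=\Lambda^2(U\mathcal E)$. All elements of $\mathcal L$ and of $Z\mathcal L=\Lambda^2\mathcal E$ are wedge products. By Eq. (13),

$$
\det v^A=\det v^P=\zeta^2\det v^A\qquad(v\in\mathcal L).
$$

If $\zeta^2\ne1$, both determinants vanish on $\mathcal L$. A linear space of singular symmetric $2\times2$ matrices has dimension at most one, so $\dim\mathcal L\le2$. This contradicts $\dim\mathcal L=3$.

If $\zeta=-1$, consider $\mathcal L\cap Z\mathcal L=\Lambda^2(\mathcal E\cap U\mathcal E)$, whose dimension is one or three. It is invariant under $Z$, so it is the direct sum of $\mathcal L\cap\mathrm{ran}\,\Pi_A$ and $\mathcal L\cap\mathrm{ran}\,\Pi_P$. By Eq. (13), a nonzero wedge product in $\mathrm{ran}\,\Pi_A$ has $v^A$ of rank one, and so represents a plane $\mathbb C^2\otimes|p\rangle$. The space $U\mathcal E$ contains exactly one such plane if its normal vector is a product vector, and none otherwise. The same holds for $\Pi_P$. The dimension is therefore zero or two, again a contradiction.

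With $\zeta=1$, Eq. (16) places $Ue$ in every plane of $\mathrm{ran}|X|$ through $e$. As the rank is at least three, $U$ acts as a scalar on that range, and the square of this scalar is one. Hence $X=\pm|X|$, which completes the classification.

## VI. Larger environments

Now let the atoms remain qubits while the modes have any finite dimension $d\ge2$. We define $C_4$ by Eq. (5). For the modes we use the entanglement witness $W_{PP}=d\,f-1$, where $f$ is the largest overlap of their state with a maximally entangled state. *Every pure state satisfies*

$$
Q_{AA}+W_{PP}+C_4\le N, \tag{17}
$$

*and equality holds for every mirror state.*

The proof compares $X$ with the positive matrices $|X|$ and $|X^\dagger|$, as in reflection-positivity arguments [18]. Write $X=KL^\dagger$ with square matrices whose columns are $K_j$ and $L_j$. Set

$$
t_x=\|\Pi_xK^{\otimes2}\|_2^2+\|\Pi_xL^{\otimes2}\|_2^2\qquad(x=A,P,0),
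$$

and let $\kappa_{ij}=\|\Pi_0(K_i\otimes K_j)\|$ and $\ell_{ij}=\|\Pi_0(L_i\otimes L_j)\|$. The triangle inequality gives

$$
\tfrac12C_4\le2\sum_{ij}\kappa_{ij}\ell_{ij}=t_0-\sum_{ij}(\kappa_{ij}-\ell_{ij})^2 . \tag{18}
$$

We first show that every such factorization satisfies

$$
Q_{AA}+\tfrac12C_4\le t_A . \tag{19}
$$

By continuity, we may assume that the atomic state has full rank. Any such state can be brought to an unnormalized Bell-diagonal form by local filters of determinant one [19]. These filters leave $Q_{AA}$, $C_4$ and $t_A$ unchanged. Placing the largest Bell weight on $(|00\rangle+|11\rangle)/\sqrt2$, we may therefore assume

$$
Q_{AA}=\|\mathrm{tr}_AX\|_2^2-\|X\|_2^2 .
$$

Put $k_\alpha=K^\dagger(\sigma_\alpha\otimes1)K$ for $\alpha=0,\dots,3$, define $l_\alpha$ in the same way from $L$, and let

$$
\beta(k,l)=\mathrm{tr}(k_0l_0)-\sum_{i=1}^3\mathrm{tr}(k_il_i).
$$

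The identity $\frac12\sum_\alpha\sigma_\alpha X\sigma_\alpha=1\otimes\mathrm{tr}_AX$ gives $Q_{AA}=-\frac12\beta(k,l)$. Applied to $KK^\dagger$ and $LL^\dagger$, together with $(1-F_A)F_P=2(\Pi_A-\Pi_0)$, it also gives $\beta(k,k)+\beta(l,l)=-4(t_A-t_0)$. Hence

$$
Q_{AA}=t_A-t_0+\tfrac14\beta(k-l,k-l). \tag{20}
$$

Multiplying $K$ and $L$ on the right by a common unitary, we make $k_0-l_0$ diagonal. Off-diagonal entries then contribute nonpositively to $\beta(k-l,k-l)$.

For each $j$, the diagonal entries $(k_\alpha)_{jj}$ form the Bloch four-vector of the atomic reduced operator of $K_j$. This operator is positive, with determinant $\kappa_{jj}^2$. The four-vector is therefore future directed, with Minkowski length $2\kappa_{jj}$, and likewise for $L_j$. The reverse Cauchy–Schwarz inequality now yields

$$
\tfrac14\beta(k-l,k-l)\le\sum_j(\kappa_{jj}-\ell_{jj})^2 .
$$

Adding Eqs. (18) and (20) proves Eq. (19).

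Return to the unfiltered state, and rotate $P_2$ so that $d\,f=\|\mathrm{tr}_PX\|_2^2$. Use the singular value decomposition to choose $KK^\dagger=|X^\dagger|$ and $LL^\dagger=|X|$. For a Hermitian orthonormal operator basis $Y_j$ of the mode,

$$
\|\mathrm{tr}_PX\|_2^2=\sum_j\mathrm{tr}\big(K^\dagger Y_jK\,L^\dagger Y_jL\big)\le\tfrac12\big\|\mathrm{tr}_P|X^\dagger|\big\|_2^2+\tfrac12\big\|\mathrm{tr}_P|X|\big\|_2^2 .
$$

Subtracting one gives $W_{PP}\le t_P-t_0$, and Eq. (18) then gives $W_{PP}+\frac12C_4\le t_P$. For this factorization $t_A+t_P=N$, so Eq. (17) follows.

For $X\ge0$, the quantities $Q_{AA}$ and $C_4$ equal the first and third terms in Eq. (12), and $W_{PP}$ is at least the second. This proves the equality statement.

For mirror states, Eq. (11) also locates sudden death exactly:

$$
Q_{AA}=\mathrm{tr}\big[(\mathrm{tr}_A\sqrt{\rho_1})^2\big]-1=2^{H^\uparrow_{1/2}(A|P)}-1 . \tag{21}
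$$

Here $H^\uparrow_{1/2}$ is the optimized Petz–Rényi conditional entropy of one site. Its expression through the canonical purification is given by Burri [20]. Equation (21) shows that it determines the concurrence itself. The atoms are entangled precisely while this entropy is positive.

## VII. Spontaneous emission and partitioning

Cole [5] observed that ESD can also be produced by moving the boundary between system and environment. To connect this with the invariant, divide each site into the atom and any number of bands of vacuum modes. With at most one excitation, each part is effectively a qubit [4]. An excitation is found in part $k$ with probability $p_k$ at site 1 and $p'_k$ at site 2.

Let the atoms start in any pure state, with concurrence $C_0$ and probability $\eta$ that both are excited. Select part $k$ of site 1 and part $l$ of site 2, and treat the rest of each site as one collective qubit. In Eq. (14) we then have $\mu=(\sqrt{p_k},0)$, $\nu=(\sqrt{p'_l},0)$ and $\gamma=\delta=0$. The signed concurrence of the selected pair is

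$$
Q_{k|l}=C_0\sqrt{p_kp'_l}-\tfrac12C_4^{(kl)},\qquad C_4^{(kl)}=4\eta\sqrt{p_k(1-p_k)p'_l(1-p'_l)} . \tag{22}
$$

This agrees with the known formulas for Bell-like states [3,4,8] and gives Cole's threshold $p_k>1-\cot\theta$. In the resonant JC case it gives $C_4=\sin^2\theta\sin^2 2Jt$. The arXiv text of Ref. [5] prints half this value, but Eq. (2) requires the value given here.

By Eq. (22),

$$
\sum_{k,l}\big(Q_{k|l}+\tfrac12C_4^{(kl)}\big)^2=C_0^2
$$

for every pure initial state, even with unequal reservoirs. This completes the inequality of Ref. [8] to an identity. With two parts per site, it shows that Eq. (4) is attained.

The linear law also extends. For a set $S$ of parts, let $Q_S$ be the signed concurrence of those parts at both sites. For $S=\{k,l\}$ only the doubly excited component contributes, and the Wootters matrix has a single nonzero entry, of modulus $4\eta\sqrt{p_kp_lp'_kp'_l}$. For $|S|\ge3$ it vanishes. When $p=p'$, every partition therefore satisfies

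$$
\sum_{S\ne\emptyset}Q_S=C_0-2\eta\sum_kp_k(1-p_k)+4\eta\sum_{k<l}p_kp_l=C_0 . \tag{23}
$$

This is again the boundary case of an inequality. Sum Eq. (11) over $S$ and use $\prod_k[(1-F_k)+F_k]=1$, an expansion of the kind underlying the monogamy equalities of Ref. [21]. *Every mirror state of $n$ qubit pairs satisfies*

$$
\sum_{S\ne\emptyset}Q_S\le N . \tag{24}
$$

For $n=2$, Eq. (3) removes the mirror assumption. We have not determined whether it can be removed for $n\ge3$.

## VIII. Conclusion

Cole's invariant is the equality case of a constraint on all four-qubit states. The signed concurrences of two complementary pairs and the four-particle concurrence together cannot exceed the negativity between the sites. Among pure states, equality holds for all states of Schmidt rank one, for the rank-two states obeying Eq. (15), and at higher rank exactly for mirror states. The standard models of ESD conserve the sum because they evolve within the set of mirror states.

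With the photonic concurrence replaced by a fidelity witness, the bound and its saturation by mirror states hold for environments of any finite dimension. The equality cases for mixed states, and Eq. (24) for general states of three or more pairs, remain open.
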